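\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\cost}{cost}
\newcommand{\E}{\mathbb E}

\title{Uniform Facility Location Below the Approximation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The approximation threshold of metric facility location is now known to be the Guha--Khuller constant $\alpha_*=1.46305\ldots$. We show that this is not the threshold of the uniform problem, in which a facility may be opened at every client and all facilities cost the same. A randomized algorithm approximates that problem within $1.462$ in quadratic expected time.

More generally, suppose that a facility may be opened at every client and that opening costs differ by a factor of at most $\Delta$. The algorithm then has factor $\alpha_*-1/(900\Delta)$ against the standard linear program. The order of this improvement is optimal for the relaxation, whose integrality gap on these instances is $\alpha_*-\Theta(1/\Delta)$. We do not determine the exact threshold of the uniform problem; its integrality gap lies between $1.32$ and $1.462$.
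\end{abstract}

\section{Introduction}

An instance of metric facility location consists of clients and candidate facilities in a metric space, with a price for opening each facility. A solution pays for the facilities it opens and for the distance from each client to the nearest of them. Guha and Khuller \cite{GK99} proved that the problem is hard to approximate below
\[
 \alpha_*=1.46305\ldots,\qquad\text{the root of }\alpha_*=1+2e^{-\alpha_*}.
\]
For more than a decade the best upper bound was Li's $1.488$ \cite{Li13}. In 2026, OpenAI's analysis \cite{OAI26} of the iterative rounding of Byrka et al.\ \cite{BGH26a,BGH26b} gave $\alpha_*+\varepsilon$. Hajiaghayi, Mahdian, and Mirrokni \cite{HMM26} then attained $\alpha_*$ itself. They also showed that the integrality gap with $m$ facilities is $\alpha_*-\Theta(1/\sqrt m)$.

The hard instances forbid opening a facility at a client. In clustering applications there is usually no such restriction: every data point may be a center, and all centers have the same price. This is \emph{uniform facility location}. For it, the Guha--Khuller reduction gives only $1.278\ldots$, the root of $\alpha=1+e^{-\alpha}$. To our knowledge, the best algorithm for the uniform problem has been the general one, and it was not known whether the two thresholds differ.

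\paragraph{Our contributions.}
We show that they do.

\emph{A separation.} Uniform facility location has a $1.462$-approximation. Unless NP has randomized polynomial-time algorithms, it is therefore strictly easier to approximate than the general problem. Equal opening costs alone do not suffice for this, because the Guha--Khuller instances already have equal costs.

\emph{The dependence on the opening costs.} If the facilities at the clients may be $\Delta$ times as expensive as the others, the improvement is of order $1/\Delta$. No analysis against the standard relaxation can give a larger order.

\emph{What is not proved.} These results fall short of a threshold theorem. They concern a subclass of instances, the numerical improvement for $\Delta=1$ is about $10^{-3}$, and we do not expect $1.462$ to be the optimal factor.

\subsection{Results}

There are $m$ facilities and $n$ clients, and $f_i>0$ is the opening cost of facility $i$. For $\Delta\ge1$, call an instance \emph{$\Delta$-uniform} if every client $j$ is located at a facility, also denoted by $j$, and $f_i\le\Delta f_{i'}$ for all facilities $i,i'$. Facilities at other points are allowed. The optimum of the relaxation \eqref{eq:lp} is denoted by $\LP(I)$. Running times count arithmetic operations, distance queries, and random bits.

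\begin{theorem}[Below the threshold]\label{thm:main}
There is a randomized algorithm that, given a $\Delta$-uniform instance $I$, returns in $O(\Delta^4(m+n)^2)$ expected time a set $S$ with
\[
 \E[\cost(S)]\le\Bigl(\alpha_*-\frac1{900\Delta}\Bigr)\LP(I).
\]
For $\Delta=1$ the factor is smaller than $1.462$.
\end{theorem}

\begin{theorem}[The integrality gap]\label{thm:gap}
Let $G(\Delta)$ be the supremum of $\OPT(I)/\LP(I)$ over $\Delta$-uniform instances. For every $\Delta\ge1$,
\[
 \alpha_*-\frac2\Delta\le G(\Delta)\le\alpha_*-\frac1{900\Delta}.
\]
Moreover, $G(1)>1.32$.
\end{theorem}

\paragraph{Techniques.}
We start from the randomized rounding of \cite{HMM26}, whose connection factor is $\beta=1+2/e$. Opening each facility once more, independently and at rate $t$, gives the factors $1+t$ and $1+(\beta-1)e^{-t}$. These meet at $\alpha_*$. We improve this second step.

A greedy pass divides part of the fractional opening into disjoint bundles. At most one facility is sampled from each bundle. In addition, the client that created a bundle is itself opened with a small probability. If the fractional facilities of a client lie in few bundles, the exclusive sampling is better for that client than independent sampling. If they meet many bundles, the client has many chances that one of the creators opens, and each creator is only two steps away.

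A facility two steps away does not obviously help. The rounding already has mean connection factor $\beta<2$, so a bound on the mean shows no gain. We therefore also prove a tail bound: a set of fractional mass $v$ is missed with probability at most $1/(1+v)$. When all fractional facilities of a client are at distance one, this bounds the mean of its distance, truncated at two, by $3/2$. The difference $\beta-3/2$ pays for the additional openings.

\subsection{Related work}

\paragraph{Opening a client.}
Opening the center of a cluster with some probability is a known way to shorten backup connections. Harris et al.\ \cite{HLPST18} use it for stochastic $k$-center. Anand and Lee \cite{AL24} use it to obtain a $1.546$-approximation for $k$-median without Steiner points in fixed-parameter time. Their analysis shows the same trade-off between few and many clusters, and our bound on $G(1)$ adapts their hypergraph example. Their algorithm obtains its clusters by enumeration, which takes time exponential in $k$.

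\paragraph{Bundles and augmentation.}
Greedy clustering of a fractional solution goes back to \cite{STA97,CS03}, and bundles of less than unit mass appear in \cite{CL12}. Augmentation after rounding is classical \cite{GK99,CG05,MYZ06}. The random form used here follows \cite{HMM26}, which also gains from dependent draws within groups. There the groups are defined by opening values, and the gain is of order $1/\sqrt m$.

\paragraph{Other restrictions.}
Byrka et al.\ \cite{BGH26b} obtain the factor $1.4561$ in Euclidean spaces. Their restriction is on the metric, whereas our metric is arbitrary.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notation and states the two results that we take from \cite{HMM26}. Section~\ref{sec:rounding} proves the tail bound, and Section~\ref{sec:aug} presents the new augmentation. Section~\ref{sec:combine} proves Theorem~\ref{thm:main}. Section~\ref{sec:gap} gives the lower bounds in Theorem~\ref{thm:gap}.

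\section{Preliminaries and the structure of the algorithm}\label{sec:prelim}

\paragraph{The relaxation.}
Write $d(j,S)=\min_{i\in S}d(i,j)$ and $\cost(S)=\sum_{i\in S}f_i+\sum_jd(j,S)$. The standard relaxation is
\begin{equation}\label{eq:lp}
 \min\Bigl\{\sum_if_iy_i+\sum_{i,j}d(i,j)x_{ij}:\ \sum_ix_{ij}=1,\ \ 0\le x_{ij}\le y_i\le1\Bigr\}.
\end{equation}
For a feasible solution $(x,y)$, put $F=\sum_if_iy_i$, $C_j=\sum_ix_{ij}d(i,j)$, and $C=\sum_jC_j$. For a set $B$ of facilities, let $y(B)=\sum_{i\in B}y_i$. Let $B_j(r)$ be the set of facilities within distance $r$ of client $j$, and put
\[
 v_j(r)=\sum_{i\in B_j(r)}x_{ij}.
\]
Then
\begin{equation}\label{eq:profile}
 v_j(r)\le y(B_j(r)),\qquad C_j=\int_0^\infty\bigl(1-v_j(r)\bigr)\,dr.
\end{equation}
Put $\beta=1+2/e$ and $t_*=\alpha_*-1$. We have $(\beta-1)e^{-t_*}=t_*$ and $0.46305<t_*<0.46306$.

\paragraph{Three steps.}
The algorithm computes a nearly optimal fractional solution, rounds it to a set $S_0$, and independently draws a second set $S_1$. It returns $S_0\cup S_1$. The first two steps rest on the following results.

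\begin{theorem}[{\cite[Theorem~7.2]{HMM26}}]\label{thm:frac}
For rational $0<\delta\le1/10$, a feasible solution of \eqref{eq:lp} of cost at most $(1+6\delta)\LP(I)$ can be computed in $O(mn/\delta^2)$ time.
\end{theorem}

\begin{theorem}[{\cite[Theorem~5.1 and Section~5.1]{HMM26}}]\label{thm:round}
Let $(x,y)$ be feasible for an instance in which no two facilities are at distance zero. A randomized algorithm returns, in $O(m^2+mn)$ expected time, a nonempty set $S_0$ of expected opening cost at most $F$ such that every client $j$ satisfies
\[
 \E[d(j,S_0)]\le\beta C_j+\frac1{1000}\sum_ix_{ij}^2d(i,j)+\frac{C_j}{10^6\lceil\sqrt m\rceil}.
\]
The algorithm maintains a nonnegative vector $z$, initially $y$, with total $Y=\sum_iz_i$, and has the following form.
\begin{enumerate}
\item While $Y\ge1$, it opens one facility, choosing $h$ with probability $z_h/Y$, and then decreases $z$. Conditional on the state before the iteration, the expected decrease of each $z_i$ is $z_i/Y$. There are at most $m$ iterations.
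\item When $Y<1$, it opens facility $i$ with probability $z_i$, and no facility with probability $1-Y$.
\end{enumerate}
\end{theorem}

The bound on $\E[d(j,S_0)]$ rests on the comparison inequality of \cite{OAI26}. We use it as a black box.

\section{Rounding: the mean and the tail}\label{sec:rounding}

\begin{lemma}[The probability of missing a set]\label{lem:tail}
For every set $B$ of facilities, the output of Theorem~\ref{thm:round} satisfies
\[
 \Pr[S_0\cap B=\varnothing]\le\frac1{1+y(B)}.
\]
\end{lemma}

\begin{proof}
Let $w=\sum_{i\in B}z_i$. Define $\Psi=1/(1+w)$ as long as no facility of $B$ has been opened, and $\Psi=0$ afterwards. We show that $\Psi$ does not increase in expectation.

Consider an iteration that starts with $\Psi>0$. It opens a facility $h$ and replaces $w$ by some $w'\in[0,w]$. We have
\[
 \frac1{1+w'}=\frac1{1+w}+\frac{w-w'}{(1+w)(1+w')}\le\frac{1+(w-w')}{1+w}.
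\]
The probability that $h\in B$ is $w/Y$, and $\E[w-w']=w/Y$. Hence the expected new value of $\Psi$ is at most
\[
 \frac{\Pr[h\notin B]+\E[w-w']}{1+w}=\frac1{1+w}.
\]
If $B$ has not been hit when the loop ends, the last step misses it with probability $1-w\le1/(1+w)$. The probability of missing $B$ is thus at most the initial value of $\Psi$.
\end{proof}

The error terms in Theorem~\ref{thm:round} are too large for our purposes, but subdividing the facilities reduces them. For the rest of the paper, put
\[
 \eta=10^{-6}/\Delta .
\]

\begin{lemma}[Rounding with a small error]\label{lem:base}
Given a feasible $(x,y)$, one can find in $O(\Delta^4(m+n)^2)$ expected time a nonempty set $S_0$ of expected opening cost at most $F$ such that, for every client $j$ and every $r\ge0$,
\begin{align}
 \E[d(j,S_0)]&\le\beta C_j+\eta C_j+\eta\,(F+C)/n,\label{eq:mean}\\
 \Pr[d(j,S_0)>r]&\le\frac1{1+v_j(r)}.\label{eq:tail}
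\end{align}
\end{lemma}

\begin{proof}
Let $M=\lceil2000\Delta^2\rceil$ and $\zeta=\eta(F+C)/(2n)>0$. Attach $M$ new points to each facility $i$ by edges of length $\zeta$. These copies are the facilities of a new instance, and no two of them are at distance zero. Each copy of $i$ has opening cost $f_i$, opening variable $y_i/M$, and assignment variables $x_{ij}/M$. The fractional opening cost is still $F$, and client $j$ has fractional connection cost $C_j+\zeta$.

Apply Theorem~\ref{thm:round}, and let $S_0$ consist of the original facilities with an open copy. Passing from copies to originals increases neither opening cost nor distances. The two error terms of the theorem sum to at most
\[
 \Bigl(\frac1{1000M}+\frac1{10^6\sqrt M}\Bigr)(C_j+\zeta)\le\eta\,(C_j+\zeta).
\]
Since $\beta+\eta<2$, this gives \eqref{eq:mean}. For \eqref{eq:tail}, apply Lemma~\ref{lem:tail} to the copies of the facilities in $B_j(r)$ and use \eqref{eq:profile}. The new instance has $Mm$ facilities, which gives the running time.
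\end{proof}

\section{Bundled augmentation}\label{sec:aug}

This section has two parameters, $t\in[0.45,0.47]$ and $q\in[0,0.0011]$. Put
\begin{equation}\label{eq:g}
 \kappa=0.316,\qquad g=0.6\,t\sqrt{2\kappa q}.
\end{equation}
Throughout this range, $g<0.0075$.

\subsection{The procedure}

For each client $j$, let $r_j$ be the least radius with $v_j(r_j)\ge0.9$, and let $N_j=B_j(r_j)$.

\medskip\hrule\smallskip
\noindent\textbf{Algorithm 1. Bundled augmentation}
\begin{enumerate}
\item Set $z=y$. Visit the clients in nondecreasing order of $r_j$. At client $j$, put $u_i=\min\{x_{ij},z_i\}$ for $i\in N_j$ and $u_i=0$ otherwise. If $\sum_iu_i\ge0.3$, call $j$ a \emph{center}, record the \emph{bundle} $u^j=u$, and replace $z$ by $z-u$.
\item Make the following choices independently, and return the set $S_1$ of selected facilities.
\begin{enumerate}
\item For each center $k$, select at most one facility from its bundle, choosing $i$ with probability $t\,u^k_i$.
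\item For each facility $i$, select $i$ with probability $t\,z_i$, where $z$ is the final vector.
\item For each center $k$, select the facility located at $k$ with probability $q$.
\end{enumerate}
\end{enumerate}
\hrule\medskip

Each bundle has total mass between $0.3$ and $1$, so step 2(a) is well defined. At the end of step 1,
\begin{equation}\label{eq:decomp}
 y=z+\sum_ku^k.
\end{equation}
Each radius is found by weighted selection in $O(m)$ time. The whole procedure takes $O(mn+n\log(n+1))$ expected time.

\begin{lemma}[Opening cost]\label{lem:open}
On a $\Delta$-uniform instance, the expected opening cost of $S_1$ is at most $\bigl(t+\frac{10}3q\Delta\bigr)F$.
\end{lemma}

\begin{proof}
By \eqref{eq:decomp}, steps 2(a) and 2(b) together cost at most $tF$ in expectation. Every center $k$ satisfies
\[
 0.3f_k\le\sum_iu^k_if_k\le\Delta\sum_iu^k_if_i.
\]
Summing over the centers and using \eqref{eq:decomp} again gives $\sum_kf_k\le\frac{10}3\Delta F$. Step 2(c) pays a fraction $q$ of this sum in expectation.
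\end{proof}

\subsection{Few bundles or many centers}

The next lemma measures two gains for a client. The number $a$ comes from exclusive sampling within bundles, and $b$ comes from opening the centers.

\begin{lemma}[One of the gains is always available]\label{lem:dichotomy}
For every client $j$ there are $a,b\ge0$ with $a+\kappa b=g$ such that
\[
 \Pr[S_1\cap B_j(r)=\varnothing]\le e^{-t\,v_j(r)-c(r)},\qquad
 c(r)=\begin{cases}0,&r<r_j,\\ a,&r_j\le r<2r_j,\\ a+b,&r\ge2r_j.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $K$ be the set of centers $k$ that are visited no later than $j$ and whose bundles have positive mass $p_k=\sum_{i\in N_j}u^k_i$ in $N_j$. Put
\[
 a_0=\frac{t^2}2\sum_{k\in K}p_k^2,\qquad b_0=q\,|K|.
\]

\emph{The probability bound.}
For any center $k$, let $p_k(r)$ be the mass of $u^k$ in $B_j(r)$. We use $1-u\le e^{-u-u^2/2}$ for $0\le u<1$, together with \eqref{eq:decomp} and \eqref{eq:profile}. Steps 2(a) and 2(b) miss $B_j(r)$ with probability
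\[
 \prod_k\bigl(1-tp_k(r)\bigr)\prod_{i\in B_j(r)}(1-tz_i)
 \le\exp\Bigl(-t\,v_j(r)-\frac{t^2}2\sum_kp_k(r)^2\Bigr).
\]
For $r\ge r_j$, the subtracted quadratic term is at least $a_0$.

If $k\in K$, then $N_k$ meets $N_j$ and $r_k\le r_j$. Hence $d(j,k)\le2r_j$. For $r\ge2r_j$, step 2(c) therefore misses $B_j(r)$ with probability at most $(1-q)^{|K|}\le e^{-b_0}$. By independence, the stated bound holds with $(a_0,b_0)$ in place of $(a,b)$.

\emph{The size of the gains.}
If $j$ is a center, then $j\in K$ and $p_j\ge0.3$. Thus $a_0\ge0.045\,t^2>0.009>g$.

Suppose that $j$ is not a center, and let $z$ be the vector at the time when $j$ is visited. Since $z_i\le y_i$ and $x_{ij}\le y_i$, we have $y_i-z_i\ge x_{ij}-\min\{x_{ij},z_i\}$. Consequently,
\[
 \sum_{k\in K}p_k=\sum_{i\in N_j}(y_i-z_i)
 \ge\sum_{i\in N_j}x_{ij}-\sum_{i\in N_j}\min\{x_{ij},z_i\}>0.9-0.3=0.6 .
\]
In particular, $K$ is nonempty. The Cauchy--Schwarz inequality and the inequality of arithmetic and geometric means give
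\[
 a_0+\kappa b_0\ge\frac{(0.6\,t)^2}{2|K|}+\kappa q\,|K|\ge0.6\,t\sqrt{2\kappa q}=g .
\]

In both cases we can decrease $a_0$ and $b_0$ to nonnegative values with $a+\kappa b=g$. This only weakens the probability bound.
\end{proof}

\subsection{The connection cost}

\begin{lemma}[One client]\label{lem:client}
Let $S_0$ be given by Lemma~\ref{lem:base}, and let $S_1$ be drawn independently by Algorithm~1. Every client $j$ satisfies
\[
 \E[d(j,S_0\cup S_1)]\le\bigl(1+(\beta-1)e^{-t-g}\bigr)C_j+\eta C_j+\eta\,(F+C)/n .
\]
\end{lemma}

\begin{proof}
Take $a$, $b$, and $c(r)$ from Lemma~\ref{lem:dichotomy}, and write $v(r)=v_j(r)$. Note that $a+b\le g/\kappa<0.024$. Put
\[
 s=e^{-t-a-b},\qquad
 h_c(v)=\frac{e^{-tv-c}-s}{1+v}\qquad(0\le v\le1,\ \ 0\le c\le a+b).
\]
Both $e^{-tv-c}-s$ and $1/(1+v)$ are nonnegative, decreasing, and convex in $v$. Hence $h_c$ is nonnegative and convex.

\emph{Using the mean and the tail.}
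By independence and Lemma~\ref{lem:dichotomy},
\[
 \E[d(j,S_0\cup S_1)]\le\int_0^\infty\Pr[d(j,S_0)>r]\;e^{-tv(r)-c(r)}\,dr .
\]
Write the exponential as $s$ plus a nonnegative remainder, and apply \eqref{eq:tail} to the remainder only. This gives
\begin{equation}\label{eq:split}
 \E[d(j,S_0\cup S_1)]\le s\,\E[d(j,S_0)]+\int_0^\infty h_{c(r)}(v(r))\,dr .
\end{equation}

\emph{Three linear bounds.}
Put
\[
 \omega=h_a(1)=\frac{e^{-t-a}-s}2,\qquad \Lambda=1-s+\omega .
\]
We first check that
\begin{equation}\label{eq:check}
 h_0(0.9)+\omega\le0.1\,\Lambda .
\end{equation}
We have $e^ts\ge1-(a+b)\ge0.976$ and $e^t\omega\le b/2\le0.012$. Since $t\le0.47$,
\[
 e^t\bigl(h_0(0.9)+\omega\bigr)\le\frac{e^{0.047}-0.976}{1.9}+0.012<0.05 .
\]
On the other hand, $\Lambda\ge1-e^{-t}$ and $t\ge0.45$, so
\[
 0.1\,e^t\Lambda\ge0.1\,(e^{0.45}-1)>0.056.
\]
This proves \eqref{eq:check}. It follows that
\begin{align*}
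 h_0(v)+\omega&\le\Lambda(1-v)&&(0\le v\le0.9),\\
 h_a(v)-\omega&\le\Lambda(1-v)&&(0.9\le v\le1),\\
 h_{a+b}(v)&\le\Lambda(1-v)&&(0.9\le v\le1).
\end{align*}
Indeed, each left side is convex, so it suffices to check the endpoints. At $v=0.9$ all three follow from \eqref{eq:check}, because $h_c\le h_0$ and $\omega\ge0$. The first is an equality at $v=0$, and the other two are equalities at $v=1$.

\emph{Integration.}
We have $v(r)<0.9$ for $r<r_j$ and $v(r)\ge0.9$ for $r\ge r_j$. Apply the three bounds on $[0,r_j)$, $[r_j,2r_j)$, and $[2r_j,\infty)$, respectively. The first two intervals have the same length, so the terms involving $\omega$ cancel. By \eqref{eq:profile},
\[
 \int_0^\infty h_{c(r)}(v(r))\,dr\le\Lambda C_j .
\]
Substitute this and \eqref{eq:mean} into \eqref{eq:split}. Since $s\le1$, the error terms of \eqref{eq:mean} do not grow. The remaining coefficient of $C_j$ is
\[
 s\beta+\Lambda=1+(\beta-1)e^{-t-a}\bigl(1-\lambda(1-e^{-b})\bigr),
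 \qquad\lambda=\frac{\beta-3/2}{\beta-1}=1-\frac e4>0.32 .
\]
Because $b<0.024$,
\[
 \lambda(1-e^{-b})\ge0.32\,(1-b/2)\,b\ge0.32\cdot0.988\,b\ge\kappa b.
\]
The coefficient is therefore at most $1+(\beta-1)e^{-t-a-\kappa b}=1+(\beta-1)e^{-t-g}$.
\end{proof}

\section{Combining the components}\label{sec:combine}

Opening the centers costs an amount linear in $q$, while the gain $g$ is proportional to $\sqrt q$. A small positive $q$ is therefore always profitable.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Theorem~\ref{thm:frac} with $\delta=\eta/6$ to compute $(x,y)$ with $F+C\le(1+\eta)\LP(I)$. Put $q=0.0011/\Delta^2$, and find by bisection a rational $t$ with
\[
 t_*-\frac{0.0048}\Delta\le t\le t_*-\frac{0.004799}\Delta .
\]
Then $0.4582<t<0.47$. Compute $S_0$ by Lemma~\ref{lem:base} and $S_1$ by Algorithm~1, and return $S=S_0\cup S_1$. Lemmas~\ref{lem:base}, \ref{lem:open}, and~\ref{lem:client} give
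\[
 \E[\cost(S)]\le\Bigl(1+t+\frac{10}3q\Delta\Bigr)F+\bigl(1+(\beta-1)e^{-t-g}\bigr)C+2\eta\,(F+C).
\]

The coefficient of $F$ in the first term is at most
\[
 \alpha_*-\frac{0.004799}\Delta+\frac{0.003667}\Delta=\alpha_*-\frac{0.001132}\Delta .
\]
For the second term, \eqref{eq:g} gives $g\ge0.6\cdot0.4582\cdot0.02636/\Delta>0.00724/\Delta$. Hence $t+g\ge t_*+0.00244/\Delta$. We use $(\beta-1)e^{-t_*}=t_*>0.463$, and $1-e^{-u}\ge0.998\,u$ for $0\le u\le0.004$. The coefficient of $C$ is then at most
\[
 1+t_*e^{-0.00244/\Delta}\le\alpha_*-\frac{0.463\cdot0.998\cdot0.00244}\Delta\le\alpha_*-\frac{0.001127}\Delta .
\]
Since $\eta=10^{-6}/\Delta$ and $\alpha_*<3/2$,
\[
 \E[\cost(S)]\le\Bigl(\alpha_*-\frac{0.001125}\Delta\Bigr)(1+\eta)\LP(I)
 \le\Bigl(\alpha_*-\frac1{900\Delta}\Bigr)\LP(I).
\]
For $\Delta=1$, the factor is below $1.46306-0.00111<1.462$.

The fractional solution takes $O(\Delta^2mn)$ time. This and Algorithm~1 both fit within the bound of Lemma~\ref{lem:base}.
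\end{proof}

Some outcome of the algorithm costs no more than the expectation. This proves the upper bound in Theorem~\ref{thm:gap}.

\section{The integrality-gap instances}\label{sec:gap}

Both lower bounds use the complete set systems of Guha and Khuller \cite{GK99}, with additional facilities at the clients.

Fix an integer $k\ge3$ and a number $t>0$, and let $\ell\to\infty$. There are $\ell$ \emph{points}, and one client for each of the $n=\binom\ell k$ sets of $k$ points. The metric is the shortest-path metric of the incidence graph. Every point is a facility of cost
\[
 f=tkn/\ell .
\]
For large $\ell$ we have $f\ge1$ and $\ell=o(n)$. The costs of the facilities at the clients are specified below. Opening every point to the extent $1/k$ shows that
\begin{equation}\label{eq:lpupper}
 \LP\le(1+t)\,n .
\end{equation}

A set of $p\ell$ points is disjoint from a fraction $(1-p)^k+o(1)$ of the clients, uniformly in $p$. Indeed, $k$ independent uniform points are distinct with probability at least $1-k^2/\ell$.

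\subsection{Expensive facilities at the clients}

We prove $G(\Delta)\ge\alpha_*-2/\Delta$. For $\Delta\le4$ the right side is below one, so assume $\Delta>4$. Put $k=\lfloor\Delta\rfloor-1$, so that $k\ge3$ and $k>\Delta/2$. Take $t=t_*$, and give the facility at each client the cost $(k+1)f$. The instance is $\Delta$-uniform.

Some optimal solution opens only points. To see this, replace an open client $A$ by its $k$ points. The opening cost decreases by at least $f\ge1$, and the connection cost of $A$ increases by at most one. Every path from another client to $A$ passes through a point of $A$, so no other connection cost increases.

Suppose that $z\ell/k$ points are open, where $0<z\le k$. A client pays one if it contains an open point and three otherwise. The total cost is therefore
\[
 n\bigl(1+t_*z+2(1-z/k)^k+o(1)\bigr).
\]
The inequality $e^{z/k}\ge1+z/k$ and Bernoulli's inequality give
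\[
 e^z(1-z/k)^k\ge(1-z^2/k^2)^k\ge1-z^2/k .
\]
Since $z^2e^{-z}\le4/e^2$, it follows that $(1-z/k)^k\ge e^{-z}-4/(e^2k)$.

The function $1+t_*z+2e^{-z}$ has its minimum at $z=\alpha_*$. Its value there is $1+t_*\alpha_*+t_*=\alpha_*^2$. Dividing by the bound \eqref{eq:lpupper}, which equals $\alpha_*n$, and letting $\ell\to\infty$ gives
\[
 G(\Delta)\ge\alpha_*-\frac8{e^2\alpha_*k}\ge\alpha_*-\frac3{4k}\ge\alpha_*-\frac2\Delta .
\]

\subsection{Equal opening costs}

We prove $G(1)>1.32$. Take $k=3$ and $t=3/5$, and give every facility the cost $f$. Consider a solution that opens $p\ell$ points and $\nu$ clients. If $\nu\ge2\ell$, its opening cost alone is at least $3.6\,n$, which exceeds the bound below. We may thus assume $\nu<2\ell$.

Call a point \emph{touched} if it is open or belongs to an open client, and let $w\ell$ be the number of touched points. Then $\nu\ge(w-p)\ell/3$. The opening cost is therefore at least
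\[
 f\ell\Bigl(p+\frac{w-p}3\Bigr)=t\,(2p+w)\,n .
\]
A client that is not itself open pays at least one. It pays at least two if it contains no open point, and at least three if it contains no touched point. Only $o(n)$ clients are open. Hence the total cost is at least
\[
 n\bigl(1+2tp+(1-p)^3+tw+(1-w)^3-o(1)\bigr).
\]
For $c,u\ge0$ we have $u^3-cu\ge-2(c/3)^{3/2}$. Apply this with $(c,u)=(2t,1-p)$ and with $(c,u)=(t,1-w)$. Together with \eqref{eq:lpupper}, it gives
\[
 G(1)\ge\frac{1+3t-2(2t/3)^{3/2}-2(t/3)^{3/2}}{1+t}
 =\frac{2.8-2(0.4)^{3/2}-2(0.2)^{3/2}}{1.6}>1.32 .
\]
This completes the proof of Theorem~\ref{thm:gap}.

Both lower bounds also hold when the facilities and the clients are exactly the same set. Making the $\ell$ points clients increases the bound \eqref{eq:lpupper} by at most $2\ell=o(n)$, and it cannot decrease the integral optimum.

\begin{thebibliography}{99}\small

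\bibitem{AL24} A.~Anand and E.~Lee. Separating $k$-median from the supplier version. arXiv:2401.13819, 2024.

\bibitem{BGH26a} J.~Byrka, Y.~Guo, Y.~Hu, S.~Li, C.~Wan, and Z.~Wang. $k$-Clustering via iterative randomized rounding. arXiv:2604.06046, 2026.

\bibitem{BGH26b} J.~Byrka, Y.~Guo, Y.~S.~Hu, S.~Li, Y.~Shin, P.~Vajanopath, C.~Wan, and Z.~Wang. Iterative randomized rounding for $k$-median in general and Euclidean metrics. arXiv:2610.31229, 2026.

\bibitem{CG05} M.~Charikar and S.~Guha. Improved combinatorial algorithms for facility location problems. \emph{SIAM J. Comput.}, 34(4):803--824, 2005.

\bibitem{CL12} M.~Charikar and S.~Li. A dependent LP-rounding approach for the $k$-median problem. In \emph{ICALP}, 2012.

\bibitem{CS03} F.~A.~Chudak and D.~B.~Shmoys. Improved approximation algorithms for the uncapacitated facility location problem. \emph{SIAM J. Comput.}, 33(1):1--25, 2003.

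\bibitem{GK99} S.~Guha and S.~Khuller. Greedy strikes back: improved facility location algorithms. \emph{J. Algorithms}, 31(1):228--248, 1999.

\bibitem{HMM26} M.~Hajiaghayi, M.~Mahdian, and V.~Mirrokni. Metric facility location at the approximation threshold. arXiv:2611.35229, 2026.

\bibitem{HLPST18} D.~G.~Harris, S.~Li, T.~Pensyl, A.~Srinivasan, and K.~Trinh. Approximation algorithms for stochastic clustering. In \emph{NeurIPS}, 2018.

\bibitem{Li13} S.~Li. A 1.488 approximation algorithm for the uncapacitated facility location problem. \emph{Inform. and Comput.}, 222:45--58, 2013.

\bibitem{MYZ06} M.~Mahdian, Y.~Ye, and J.~Zhang. Approximation algorithms for metric facility location problems. \emph{SIAM J. Comput.}, 36(2):411--432, 2006.

\bibitem{OAI26} OpenAI. The approximation threshold for metric $k$-median. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{STA97} D.~B.~Shmoys, \'E.~Tardos, and K.~Aardal. Approximation algorithms for facility location problems. In \emph{STOC}, 1997.

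\end{thebibliography}

\end{document}
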